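\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Smooth ladders and quasi-$F$-splitting]
{Smooth ladders and quasi-$F$-splitting of del Pezzo varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

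\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kawakami and Tanaka that a smooth
del Pezzo variety of positive characteristic is quasi-$F$-split and has
normal general ladders. The proof shows that these ladders are in fact smooth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$.
A splitting of the Frobenius map $\sO_X\to F_*\sO_X$ has strong consequences
for a variety $X$ over $k$, but for small $p$ even a smooth del Pezzo surface
may have no such splitting \cite[Example 5.5]{Hara98}.
Yobuko's \emph{quasi-$F$-splitting} \cite{Yob19} is a weaker condition, in
which $F_*\sO_X$ is replaced by a sheaf of Witt vectors.
Kawakami and Tanaka \cite{KT} established it for smooth del Pezzo varieties of
every dimension. The aim of this article is to simplify the proof of their
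theorem. We adopt their definition.

\begin{dfn}\label{d-dP}
Take an $n$-dimensional Gorenstein projective variety $X$ with an ample
Cartier divisor $L$, and call $d\coloneqq L^n$ its \emph{degree}.
The pair $(X,L)$ is a \emph{del Pezzo variety} when
\begin{enumerate}
\item $K_X+(n-1)L\sim 0$,
\item $h^0(X,L)=n+d-1$, that is, the $\Delta$-genus equals one,
\item $H^i(X,jL)=0$ whenever $0<i<n$ and $j\in\Z$, and
\item $\Bs|L|$ lies in the smooth locus of $X$.
\end{enumerate}
\end{dfn}

A \emph{ladder} of $(X,L)$ is a chain of varieties
\[
(X,L)=(X_n,L_n)\supset (X_{n-1},L_{n-1})\supset\cdots\supset (X_1,L_1)
\]
with $X_i\in|L_{i+1}|$ and $L_i=L|_{X_i}$. It is \emph{general} when every
$X_i$ is chosen generally in $|L_{i+1}|$.

\begin{theo}[Theorems \ref{t-ladder} and \ref{t-QFS}]\label{intro-main}
For a smooth del Pezzo variety $(X,L)$ over $k$ and a general ladder
$X=X_n\supset\cdots\supset X_1$, we have the following.
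\begin{enumerate}
\item Every $X_i$ is smooth, and in particular normal.
\item Every $X_i$ is $2$-quasi-$F$-split. In particular, $X$ is
quasi-$F$-split.
\end{enumerate}
\end{theo}

\begin{rem}
Theorem \ref{intro-main} contains \cite[Theorem A]{KT}, together with the
bound $2$ on the height obtained there. In \cite{KT}, the varieties $X_i$ with
$1<i<n$ are shown to be normal in general, and smooth when $d\geq3$ or when
$d=2$ and $p\geq 3$. For the case of surfaces, see also
\cite[Theorem 1.4]{KN} and \cite{KTY2}.
\end{rem}

Since $X_2$ is smooth, the other theorem in the introduction of \cite{KT}
follows without any study of singular del Pezzo surfaces.

\begin{coro}[Subsection \ref{ss-GFR}]\label{intro-GFR}
In Theorem \ref{intro-main}, assume that
\[
(d,p)\notin\{(3,2),\,(2,2),\,(2,3),\,(1,2),\,(1,3),\,(1,5)\}.
\]
Then $X_2,\ldots,X_n$ are globally $F$-regular.
\end{coro}

\subsection{Sketch of proof of Theorem \ref{intro-main}}

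We use no result of \cite{KT}. From the theory of del Pezzo varieties we take
only two facts due to Fujita (Theorem \ref{t-Fujita}), on which \cite{KT}
also relies.

\subsubsection{Smoothness}
The difficulty lies in degrees one and two, where $L$ is not very ample.
Kawakami and Tanaka first show that a certain double cover is separable, and
then analyse the equation of $X_1$ according to the degree and the
characteristic.

We cut by one divisor at a time instead. Write $X$ as a weighted hypersurface
$\{f=0\}$ whose variables of weight one are $x_1,\ldots,x_m$. Let
$\Sigma\subset X$ be the locus where the derivatives of $f$ in the other
variables vanish. Every singular member of $|L|$ lies in the image of
\[
[f_{x_1}:\cdots:f_{x_m}]\colon\Sigma\to|L|=\P^{m-1}.
\]
Euler's identity gives $\sum x_if_{x_i}=0$ on $\Sigma$, and a Chern class then
forces $\dim\Sigma\leq m-2$ (Lemma \ref{l-Chern}). Both degrees and all
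characteristics are covered at once, and separability plays no role.

The idea of excluding inseparable behaviour by a Chern class is borrowed from
\cite[Section 3.2]{KT}, which extends work of Megyesi \cite{Meg98}; see also
\cite{Eke87}. Rivera and Viray \cite[Proposition A.1]{RV} count singular
members along the ramification locus for $|-2K|$ on del Pezzo surfaces of
degree one in characteristic two.

\subsubsection{Quasi-$F$-splitting}
Following \cite{KT}, we climb the ladder from the elliptic curve $X_1$,
carrying an anticanonical divisor $D$ along. There, the property carried
upwards is weak quasi-$F$-splitting of a pair, and the proof involves Witt
divisorial sheaves, their duality theory, and generic members over imperfect
fields. Here we carry only the abelian group
\[
M(X,D)=H^{\dim X}(X,W_2I_D)
\]
with its Frobenius action, where $I_D$ is the ideal sheaf of $D$.
One exact sequence shows that this group does not change along the ladder
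(Proposition \ref{p-IOA}). Ordinary Serre duality shows that $X$ is
$2$-quasi-$F$-split as soon as Frobenius is nonzero on $M(X,D)/p$
(Proposition \ref{p-criterion}).

For $D=0$, this criterion is in the spirit of the descriptions of the height
of a Calabi--Yau variety in \cite{GK03} and \cite{Yob19}. Letting Frobenius act
on the top cohomology of a canonical ideal is a known device for $F$-purity
\cite{Ene03}, \cite{Ma14}. For weighted hypersurfaces, the passage from a
Calabi--Yau linear section to $X$ can also be made by a Fedder type criterion
\cite{KTY2}.

\section{Preliminaries}

\subsection{Notation and terminology}

\begin{enumerate}
\item Varieties are integral, separated, and of finite type over $k$.
Points are closed points.
\item The \emph{section ring} of $(X,L)$ is
$S(X,L)\coloneqq\bigoplus_{j\in\Z}H^0(X,jL)$.
\item The base locus $\Bs|L|$ carries its natural scheme structure.
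\item For a polynomial $f$ and a variable $x$, we put
$f_x\coloneqq\partial f/\partial x$.
\item For an effective divisor $D$ on a smooth variety $X$, we put
$I_D\coloneqq\sO_X(-D)\subset\sO_X$. The case $D=0$ is allowed.
\end{enumerate}

\subsection{Witt vectors of length two}\label{ss-Witt}

Let $X$ be a variety. Local sections of the sheaf of rings $W_2\sO_X$ are pairs
$(a,b)$ of local sections of $\sO_X$. We write
\[
[a]=(a,0),\qquad V(b)=(0,b),\qquad R(a,b)=a,\qquad F(a,b)=(a^p,b^p).
\]
The maps $R$ and $F$ are ring homomorphisms, $V$ is additive, and $[-]$ is
multiplicative. We have $(a,b)=[a]+V(b)$ and $p\cdot(a,b)=V(a^p)$.

For an ideal $I\subset\sO_X$, the pairs with both entries in $I$ form an
$F$-stable ideal $W_2I\subset W_2\sO_X$. There is an exact sequence of sheaves
of abelian groups
\begin{equation}\label{e-VR}
0\to I\xrightarrow{V}W_2I\xrightarrow{R}I\to0.
\end{equation}
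For $a,b\in I$, we have
\begin{equation}\label{e-F}
F(a,b)=[a^p]+p[b]\equiv[a^p]\pmod{pW_2I}.
\end{equation}
Hence $F$ modulo $p$ factors through $R$, and the map
$I\to W_2I/pW_2I$, $a\mapsto[a^p]$, is additive. For $I=\sO_X$, it is a ring
homomorphism
\[
\Phi\colon\sO_X\to Q_X\coloneqq W_2\sO_X/pW_2\sO_X,
\]
by which we regard $Q_X$ as an $\sO_X$-module. This module is coherent, since
$R\colon Q_X\to F_*\sO_X$ is surjective with kernel $F_*(F_*\sO_X/\sO_X)$.

\begin{dfn}[\cite{Yob19}]
A variety $X$ is \emph{$r$-quasi-$F$-split} if some $W_r\sO_X$-linear map
$\psi\colon F_*W_r\sO_X\to\sO_X$ has the property that $\psi\circ F$ is the
projection $W_r\sO_X\to\sO_X$. It is \emph{quasi-$F$-split} if this holds for
some $r$.
\end{dfn}

If $\Phi$ has an $\sO_X$-linear retraction, then $X$ is $2$-quasi-$F$-split.
Indeed, by \eqref{e-F}, the composite of the retraction with
$F_*W_2\sO_X\to Q_X$ serves as $\psi$ (cf.\ \cite[Section 2.2]{KTY1}).

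\subsection{Del Pezzo varieties}

\begin{thm}[Fujita]\label{t-Fujita}
A smooth del Pezzo variety $(X,L)$ of degree $d$ has the following properties.
\begin{enumerate}
\item It admits a ladder, whose members are integral but possibly singular.
\item If $d\geq3$, then $L$ is very ample.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Section 2 and Theorem 3.4]{Fuj82} for (1) and
\cite[Corollary 5.3(c)]{Fuj82} for (2).
\end{proof}

\begin{lem}\label{l-restrict}
Assume that $(X,L)$ satisfies (1)--(3) of Definition \ref{d-dP} and that
$n\geq2$. Let $H\in|L|$ be the divisor of a section $s$. Then
\[
S(H,L|_H)=S(X,L)/(s).
\]
In particular, $H$ is connected. If $H$ is integral, then $(H,L|_H)$ satisfies
(1)--(3) of Definition \ref{d-dP} and has the same degree as $(X,L)$.
\end{lem}

\begin{proof}
Take the cohomology of
\[
0\to\sO_X((j-1)L)\xrightarrow{s}\sO_X(jL)\to\sO_H(jL)\to0.
\]
Condition (3) for $X$ gives both the equality of rings and condition (3) for
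$H$. In degrees zero and one, the equality says that $H^0(H,\sO_H)=k$ and
$h^0(H,L|_H)=h^0(X,L)-1$. As $(L|_H)^{n-1}=L^n$, we get (2). Adjunction
gives (1).
\end{proof}

The next description is well known (cf.\ \cite[Theorem 8]{Meg98}). We include
a proof for completeness.

\begin{prop}\label{p-equation}
Let $(X,L)$ be a smooth del Pezzo variety of dimension $n$ and degree
$d\leq2$, and put $S\coloneqq S(X,L)$. Then $S$ has the following presentation,
in which $\deg x_i=1$ and $f$ is homogeneous.
\begin{enumerate}
\item If $d=2$, then $S\simeq k[x_1,\ldots,x_{n+1},z]/(f)$ with $\deg z=2$ and
$\deg f=4$. Moreover, $\Bs|L|$ is empty.
\item If $d=1$, then $S\simeq k[x_1,\ldots,x_n,y,z]/(f)$ with $\deg y=2$,
$\deg z=3$, and $\deg f=6$. Moreover, $\Bs|L|$ is one reduced point.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a ladder, and put $C\coloneqq X_1$ and $A\coloneqq S(C,L_1)$.
By Lemma \ref{l-restrict}, we have $\omega_C\simeq\sO_C$ and
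$A=S/(x_1,\ldots,x_{n-1})$, where $x_1,\ldots,x_{n-1}\in S_1$ is a regular
sequence that cuts out $C$.

Riemann--Roch gives $\dim A_j=jd$ for $j>0$. Every invertible sheaf $N$ of
degree two on $C$ is globally generated. Indeed, for $P\in C$, the space
$H^1(C,\m_PN)$ is dual to $\Hom(\m_PN,\sO_C)$. A nonzero element of the latter
would be injective with cokernel of finite length, which is impossible because
$\chi(\m_PN)=1>\chi(\sO_C)$.

We can therefore pick nonzero $u\in A_1$ and $v\in A_{2/d}$ with no common zero
on $C$. They form a regular sequence in the domain $A$, because $av=bu$ implies
that $a/u=b/v$ is regular on all of $C$. The Hilbert series of $A/(u,v)$ is
thus
\[
\Bigl(1+\frac{d\,t}{(1-t)^2}\Bigr)(1-t)(1-t^{2/d})=
\begin{cases}1+t^2&\text{if }d=2,\\ 1+t^3&\text{if }d=1.\end{cases}
\]

Lift $u,v$ to homogeneous elements of $S$, called $x_n,x_{n+1}$ if $d=2$ and
$x_n,y$ if $d=1$. Together with $x_1,\ldots,x_{n-1}$, they form a regular
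sequence. Let $T$ be the polynomial ring on these $n+1$ elements, and let
$1,z\in S$ lift a homogeneous basis of $A/(u,v)$. The map $T\oplus Tz\to S$ is
surjective by the graded Nakayama lemma, and bijective because the two sides
have the same Hilbert series. Hence $S\simeq T[z]/(f)$ with $f$ monic and
quadratic in $z$.

Finally, $\Bs|L|$ is the subscheme of $C$ defined by $u=v=0$ if $d=2$, and by
$u=0$ if $d=1$. The first is empty and the second has length one.
\end{proof}

\section{Smoothness of ladders}

In this section, we prove Bertini's theorem for $|L|$. The main point is the
following bound.

\begin{lem}\label{l-Chern}
Let $L$ be an ample Cartier divisor on a projective variety $Z$, and let
$e\geq2$ be an integer. Take $x_1,\ldots,x_m\in H^0(Z,L)$ without common zeros
and $g_1,\ldots,g_m\in H^0(Z,eL)$ without common zeros. If $\sum x_ig_i=0$,
then $\dim Z\leq m-2$.
\end{lem}

\begin{proof}
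In the complex
\[
\sO_Z(-L)\xrightarrow{(x_i)}\sO_Z^{\oplus m}\xrightarrow{(g_i)}\sO_Z(eL),
\]
the first map is the inclusion of a subbundle and the second is surjective.
The middle cohomology $\mathcal E$ is therefore locally free of rank $m-2$.
Put $h\coloneqq c_1(\sO_Z(L))$. We regard Chern classes as operators on Chow
groups, so that $Z$ may be singular \cite[Theorem 3.2]{Ful98}. The Whitney
formula gives $c(\mathcal E)=(1-h)^{-1}(1+eh)^{-1}$, whence
\[
0=c_{m-1}(\mathcal E)=\sum_{j=0}^{m-1}(-e)^j\,h^{m-1}
=\frac{1-(-e)^m}{1+e}\,h^{m-1}.
\]
The integer coefficient is nonzero because $e\geq2$. If $\dim Z\geq m-1$, then
we obtain $L^{\dim Z}=0$, contrary to ampleness.
\end{proof}

\begin{thm}\label{t-ladder}
Let $(X,L)$ be a smooth del Pezzo variety. Then every member $(X_i,L_i)$ of a
general ladder is a smooth del Pezzo variety.
\end{thm}

\begin{proof}
By Lemma \ref{l-restrict} and induction, we only need to show that a general
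member of $|L|$ is smooth when $n\geq2$. For $d\geq3$, this is the classical
Bertini theorem, by Theorem \ref{t-Fujita}(2).

Assume $d\leq2$, and use the notation of Proposition \ref{p-equation}.
Put $m\coloneqq n+d-1$, so that $x_1,\ldots,x_m$ is a basis of $H^0(X,L)$.
The partial derivatives of $f$ are homogeneous, so they define sections of
multiples of $L$. Consider the reduced closed subscheme
\[
\Sigma\coloneqq
\begin{cases}
\{f_z=0\}\subset X&\text{if }d=2,\\
\{f_y=f_z=0\}\subset X&\text{if }d=1.
\end{cases}
\]

\medskip
\noindent\textbf{Step 1.}
\emph{The sections $f_{x_1},\ldots,f_{x_m}$ define a morphism
$\gamma\colon\Sigma\to\P^{m-1}=|L|$. A member $H\in|L|$ passing through a point
$P$ is singular at $P$ if and only if $P\in\Sigma$ and $H=\gamma(P)$.}

\smallskip
Since $S$ is the full section ring of the ample divisor $L$, the punctured cone
\[
U\coloneqq\Spec S\setminus\{0\}=\{f=0\}\setminus\{0\}\subset\A^{n+2}
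\]
is the $\mathbb G_m$-bundle $\Spec_X\bigoplus_{j\in\Z}\sO_X(jL)$ over $X$.
Hence $U$ is smooth, and $df$ vanishes nowhere on $U$. In particular,
$f_{x_1},\ldots,f_{x_m}$ have no common zero on $\Sigma$.

Write $H=\{\sum a_ix_i=0\}$ and take $\widetilde P\in U$ over $P$. Then $H$ is
singular at $P$ exactly when its inverse image $\{f=\sum a_ix_i=0\}$ is
singular at $\widetilde P$. By the Jacobian criterion, this happens exactly
when the nonzero covectors $df(\widetilde P)$ and $\sum a_i\,dx_i$ are
proportional. This proves Step 1.

\medskip
\noindent\textbf{Step 2.}
\emph{We have $\dim\Sigma\leq m-2$.}

\smallskip
Suppose that $x_1,\ldots,x_m$ have a common zero $P\in\Sigma$. By Step 1, the
member $\gamma(P)$ is singular at $P$. On the other hand, Proposition
\ref{p-equation} shows that $d=1$ and that $x_1,\ldots,x_n$ cut out the reduced
point $P$. They thus form a regular system of parameters at $P$, and every
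member of $|L|$ is smooth at $P$. This is a contradiction.

Euler's identity, which holds in every characteristic, reads
\[
\sum x_if_{x_i}+2zf_z=4f\quad(d=2),\qquad
\sum x_if_{x_i}+2yf_y+3zf_z=6f\quad(d=1).
\]
Hence $\sum x_if_{x_i}=0$ on $\Sigma$. Step 2 now follows from Lemma
\ref{l-Chern}, applied to each irreducible component of $\Sigma$ with
$g_i=f_{x_i}$ and $e=\deg f-1\in\{3,5\}$.

\medskip
By Step 2, $\gamma(\Sigma)$ is a proper closed subset of $|L|=\P^{m-1}$.
By Step 1, every member outside it is smooth.
\end{proof}

\section{Witt cohomology of anticanonical ideals}

This section provides a criterion for $2$-quasi-$F$-splitting
(Subsection \ref{ss-criterion}) whose hypothesis passes from a divisor to the
ambient variety (Subsection \ref{ss-IOA}).

\subsection{A criterion for quasi-$F$-splitting}\label{ss-criterion}

\begin{dfn}
For an effective divisor $D$ on a smooth projective variety $X$, we put
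\[
M(X,D)\coloneqq H^{\dim X}(X,W_2I_D).
\]
We regard it as an abelian group with the endomorphism $F$.
\end{dfn}

\begin{prop}\label{p-criterion}
Let $X$ be a smooth projective variety, take $D\in|-K_X|$, and put
$M\coloneqq M(X,D)$. If $F(M)\not\subset pM$, then $X$ is $2$-quasi-$F$-split.
\end{prop}

\begin{proof}
Put $n\coloneqq\dim X$ and $I\coloneqq I_D\simeq\omega_X$. The sheaf
$W_2I/pW_2I$ is a module over the ring $Q_X$. The pairing
$(w,a)\mapsto w[a^p]$ is biadditive by Subsection \ref{ss-Witt}, and it is
$\sO_X$-balanced since $[c^p][a^p]=[(ca)^p]$. It therefore induces an additive
map $\mu\colon Q_X\otimes_{\sO_X}I\to W_2I/pW_2I$. By \eqref{e-F}, the composite
\[
W_2I\xrightarrow{R}I\xrightarrow{\Phi\otimes I}Q_X\otimes_{\sO_X}I
\xrightarrow{\mu}W_2I/pW_2I
\]
is $F$ modulo $p$.

By Grothendieck's vanishing theorem, $H^n(X,-)$ is right exact on sheaves of
abelian groups, so $H^n(X,W_2I/pW_2I)=M/pM$. Our hypothesis thus says that the
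above composite is nonzero on $H^n$. Consequently, the map
\[
H^n(\Phi\otimes\omega_X)\colon H^n(X,\omega_X)\to H^n(X,Q_X\otimes\omega_X)
\]
is nonzero. Its Serre dual
\[
\Hom_{\sO_X}(Q_X,\sO_X)\xrightarrow{-\circ\Phi}\Hom_{\sO_X}(\sO_X,\sO_X)=k
\]
is then surjective, so $\Phi$ has a retraction.
\end{proof}

For elliptic curves, the hypothesis follows from a classical argument of Serre.

\begin{lem}\label{l-elliptic}
Let $E$ be an elliptic curve and put $M\coloneqq M(E,0)=H^1(E,W_2\sO_E)$.
Then $F(M)\not\subset pM$.
\end{lem}

\begin{proof}
As $R\colon W_2(k)\to k$ is surjective, \eqref{e-VR} yields an exact sequence
\[
0\to H^1(E,\sO_E)\xrightarrow{V}M\xrightarrow{R}H^1(E,\sO_E)\to0.
\]
In particular, $M$ has length two over $W_2(k)$. If $F\neq0$ on $H^1(E,\sO_E)$,
then we are done, because $R$ commutes with $F$ and kills $pM$.

Otherwise $p=VFR$ is zero on $M$, and we need to show that $F\neq0$ on $M$.
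By \cite[\S7]{Ser58}, we have an exact sequence
\[
0\to W_2\sO_E\xrightarrow{F}W_2\sO_E\xrightarrow{\delta}\Omega^1_E,
\qquad \delta(a,b)=a^{p-1}da+db.
\]
Since $F$ is bijective on $H^0(E,W_2\sO_E)=W_2(k)$, we obtain
\[
\Ker(F\colon M\to M)\simeq H^0(E,\operatorname{Im}\delta)
\subset H^0(E,\Omega^1_E)\simeq k.
\]
These maps are $W_2(k)$-linear up to Frobenius twists, which preserve lengths.
Hence the kernel has length at most one, and $F\neq0$ on $M$.
\end{proof}

\subsection{Inversion of adjunction}\label{ss-IOA}

The following statement takes the place of \cite[Section 5.4]{KT}, which starts
from a twisted version of the same restriction sequence.

\begin{prop}\label{p-IOA}
Let $X$ be a smooth projective variety of dimension $n\geq2$, let $H$ be a
smooth prime divisor, and let $B$ be an effective divisor not containing $H$.
Assume that
\[
H^{n-1}(X,\sO_X(-B))=H^n(X,\sO_X(-B))=0.
\]
Then there is an isomorphism $M(H,B|_H)\simeq M(X,H+B)$ commuting with $F$.
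\end{prop}

\begin{proof}
The ring homomorphism $\sO_X\to\sO_H$ maps $I_B$ onto $I_{B|_H}$ with kernel
$I_{H+B}$. Applying this to both entries of a Witt vector, we obtain an exact
sequence compatible with $F$:
\[
0\to W_2I_{H+B}\to W_2I_B\to W_2I_{B|_H}\to0.
\]
By \eqref{e-VR} and the assumption, the middle term has no cohomology in degrees
$n-1$ and $n$. The connecting homomorphism is the required isomorphism.
\end{proof}

\section{Quasi-$F$-splitting and global $F$-regularity of ladders}

\subsection{Quasi-$F$-splitting}

\begin{thm}\label{t-QFS}
Every smooth del Pezzo variety $(X,L)$ is $2$-quasi-$F$-split. Hence so is every
member of a general ladder of $(X,L)$.
\end{thm}

\begin{proof}
The second assertion follows from the first and Theorem \ref{t-ladder}.
By Proposition \ref{p-criterion} and Lemma \ref{l-elliptic}, the first is a
consequence of the following statement.
\begin{enumerate}
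\item[$(\star)$] There are a divisor $D\in|-K_X|$, an elliptic curve $E$, and an
isomorphism $M(X,D)\simeq M(E,0)$ commuting with $F$.
\end{enumerate}
We argue by induction on $n=\dim X$. For $n=1$, take $E=X$ and $D=0$.

Let $n\geq2$. By Theorem \ref{t-ladder}, a general member $H\in|L|$ is a smooth
del Pezzo variety. Take $D_H\in|-K_H|=|(n-2)L|_H|$ as in $(\star)$ for $H$.
By Lemma \ref{l-restrict}, there is $B\in|(n-2)L|$, not containing $H$, such that
$B|_H=D_H$. Then $D\coloneqq H+B$ belongs to $|-K_X|$. We have
$H^{n-1}(X,\sO_X(-B))=0$ by Definition \ref{d-dP}(3), while $H^n(X,\sO_X(-B))$ is
dual to $H^0(X,\sO_X(-L))=0$. Proposition \ref{p-IOA} gives
$M(X,D)\simeq M(H,D_H)$, and $(\star)$ follows.
\end{proof}

This completes the proof of Theorem \ref{intro-main}.

\subsection{Global $F$-regularity}\label{ss-GFR}

\begin{proof}[Proof of Corollary \ref{intro-GFR}]
We use three known results.
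\begin{enumerate}
\item[(a)] A smooth del Pezzo surface of degree $d$ is globally $F$-regular if
$(d,p)$ is none of the six excluded pairs \cite[Example 5.5]{Hara98}.
\item[(b)] A normal projective variety is globally $F$-regular if and only if its
section ring with respect to a given ample Cartier divisor is strongly
$F$-regular \cite[Theorem 3.10]{Smi00}.
\item[(c)] An $F$-finite Gorenstein local ring is strongly $F$-regular if its
quotient by a nonzerodivisor in the maximal ideal is so
(\cite[Corollary 4.7]{HH94} and \cite[Theorem 3.1]{HH89}).
\end{enumerate}
By Theorem \ref{t-ladder}, each ring $S(X_i,L_i)$ is regular away from the
vertex. It is Gorenstein by (1) and (3) of Definition \ref{d-dP}. The ring
$S(X_2,L_2)$ is strongly $F$-regular by (a) and (b). By Lemma \ref{l-restrict},
(c), and induction, so is $S(X_i,L_i)$ for all $i\geq2$. We conclude by (b).
\end{proof}

\end{document}
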